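\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\Large Spectral stability of strongly sheared nanoribbons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Dirichlet Laplacian in the strip between a curve of slope
$\beta+\alpha\eps(x)$ and its vertical translate. It has been conjectured that
no spectrum remains below the threshold of the straight strip once $|\alpha|$
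is large. We prove this for every compactly supported~$\eps$, together with a
Hardy inequality with the optimal constant. Among the profiles of constant sign
near $\pm\infty$, we characterise those for which the conjecture holds for all
widths; for decaying profiles the criterion is super-exponential decay.
We give an explicit bound on the critical coupling, asymptotically sharp as
$|\beta|\to\infty$, where it grows like $|\beta|^{5/3}$.
We also extend the known Hardy inequality to shears that are repulsive only in
the mean, and disprove the two related conjectures for twisted tubes.
\bigskip
\begin{itemize}
\item[\textbf{Keywords:}]
sheared strips, twisted tubes, Hardy inequality, strong coupling.
\item[\textbf{MSC (2020):}]
Primary: 35P15, 81Q10; Secondary: 35J05, 81Q37.
\end{itemize}
\end{abstract}

\section{Introduction}

The shape of a hard-wall quantum waveguide acts on the confined particle like a
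potential. Bending is attractive and creates bound states~\cite{ES}, whereas
twisting is repulsive and leads to Hardy inequalities~\cite{EKK}.
In a periodically twisted tube, a local slow-down of the twist binds the
particle~\cite{EKov}. Briet, Hammedi and Krej\v{c}i\v{r}\'ik~\cite{BHK}
conjectured that a Hardy inequality holds instead if the twist is speeded up,
and also if it is perturbed strongly enough, regardless of the sign.

Briet, Abdou Soimadou and Krej\v{c}i\v{r}\'ik~\cite{BAK} proposed a planar model
in which these questions can be studied. It is the \emph{sheared strip}
\[
  \Omega:=\{(x,y)\in\Real^2: f(x)<y<f(x)+d\},\qquad
  f(x):=\beta x+\alpha g(x),\qquad g(x):=\int_0^x\eps ,
\]
where $d>0$, $\alpha,\beta\in\Real$, and $\eps\in L^\infty_{\mathrm{loc}}(\Real)$
is real-valued. We always assume that $\eps$ is non-trivial, and $\supp\eps$
denotes its essential support. Let $H$ be the Dirichlet Laplacian in $\Omega$.
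If $\eps$ vanishes at infinity, then by \cite[Thm.~1]{BAK}
\begin{equation}\label{ess}
  \sigma_{\mathrm{ess}}(H)=[E_1(\beta),\infty),\qquad
  E_1(\beta):=(1+\beta^2)\,\pi^2/d^2 .
\end{equation}
There is spectrum below $E_1(\beta)$ if $\int(f'^2-\beta^2)<0$
\cite[Thm.~2]{BAK}, while $H-E_1(\beta)\ge c/(1+x^2)$ with some $c>0$ if
$\alpha\ne0$ and $\alpha\beta\eps\ge0$ \cite[Thm.~4]{BAK}.
The authors expected the discrete spectrum to disappear under a strong shear of
either sign. They proved this, for $|\alpha|$ beyond an unspecified constant, when
\begin{equation}\label{special}
  \supp\eps=[0,1]\qquad\mbox{and}\qquad 0<c_1\le\eps\le c_2\ \mbox{ on }[0,1]
\end{equation}
\cite[Thm.~3]{BAK}. This hypothesis excludes all continuous profiles and all
changes of sign. For the one-dimensional operator describing thin waveguides,
continuous profiles supported on finitely many intervals are treated in
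\cite[Prop.~1]{BHK}. Further work on sheared and twisted guides includes
\cite{Briet,Verri,BV,Bello,ESp}; to our knowledge, the strong-coupling result has
not been extended beyond~\eqref{special}.

The objective of this paper is to decide for which profiles the expectation is
correct, and how strong the shear has to be. For a compact interval $I=[a,b]$ we
write $I^h:=[a-h,b+h]$ and $\osc_I g:=\max_I g-\min_I g$.
We call $\eps$ \emph{abrupt} if for all $h,\theta>0$ there is $\eta>0$ such that,
for every compact interval~$I$,
\begin{equation}\label{abrupt}
  \osc_{I^h}g\le\eta\quad\Longrightarrow\quad
  \osc_I g\le\theta\,\osc_{I^h}g .
\end{equation}
Every compactly supported profile is abrupt. More generally, let $\eps$ vanish at
infinity and let $G_\pm(x)$ be the oscillation of $g$ on the half-line
$\pm[x,\infty)$. Then $\eps$ is abrupt if, and only if, $G_\pm$ are finite and
\begin{equation}\label{tails}
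  G_\pm(x+h)=o\big(G_\pm(x)\big)\quad\mbox{as }x\to+\infty,
  \mbox{ for every }h>0
\end{equation}
(Proposition~\ref{Prop.tails}). For tails of constant sign,
$G_\pm(x)=\int_x^\infty|\eps(\pm s)|\,\der s$. Our main result reads as follows.

\begin{Theorem}[Strong shearing]\label{Thm.strong}
\mbox{}
\begin{enumerate}
\item[\emph{(i)}]
Let $\eps$ be abrupt, for instance compactly supported. For every
$\beta\in\Real$, $d>0$, $x_0\in\supp\eps$ and $b>0$ there is $\alpha_0$ such that,
for all $|\alpha|\ge\alpha_0$,
\begin{equation}\label{Hardy}
  H-E_1(\beta)\ \ge\ \frac{1}{4(1+\beta^2)}\,\frac{1}{(|x-x_0|+b)^2}
\end{equation}
in the form sense. For compactly supported $\eps$, the constant
$1/(4(1+\beta^2))$ is optimal.
\item[\emph{(ii)}]
Let $\eps$ have a constant sign near $+\infty$ and a constant sign near $-\infty$
(zeros being allowed). If $\eps$ is not abrupt, then for every $\beta\ne0$ and
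every sufficiently small $d$ there are arbitrarily large $|\alpha|$ with
$\inf\sigma(H)<E_1(\beta)$.
\end{enumerate}
\end{Theorem}

By~\eqref{ess}, part~(i) gives $\sigma(H)=[E_1(\beta),\infty)$ for every abrupt
profile vanishing at infinity and all large $|\alpha|$.
For $\eps(x)=e^{-|x|^p}$ and $\beta\neq0$, the conjecture holds for all widths
exactly when $p>1$. Moreover, no bound on $|\eps|$ by a positive function can
replace the compact support (Remark~\ref{Rem.examples}).
The sign hypothesis in~(ii) cannot be dropped (Remark~\ref{Rem.sign}), and we do
not characterise the stable profiles among those whose sign keeps changing at
infinity.

Next we quantify the coupling. Let $-\mu=-1.0187\ldots$ be the largest zero of the
derivative of the Airy function $\Ai$, and set
$C_*:=(2\pi^2)^{1/3}/\mu=2.652\ldots$

\begin{Theorem}[Critical coupling]\label{Thm.critical}
Let $\beta\ne0$, $\nu:=\min\{1,\beta^{-2}\}$ and $B:=(1+\nu)|\beta|$.
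\begin{enumerate}
\item[\emph{(i)}]
Let $0<h\le\nu^{1/3}d/(C_*B)$. If every point of $\supp\eps$ lies in a compact
interval $I$ of length $h$ with $|\alpha|\osc_I g\ge d+Bh$, then
$H\ge E_1(\beta)$. In particular, under~\eqref{special} it suffices that
\begin{equation}\label{explicit}
  c_1|\alpha|\ \ge\ B+\max\{d,\ C_*B\,\nu^{-1/3}\}.
\end{equation}
\item[\emph{(ii)}]
Let $\eps=1_{[0,1]}$, fix $d$, and let $\alpha_*(\beta)$ be the infimum of those
$\alpha_0>0$ for which $H\ge E_1(\beta)$ whenever $|\alpha|\ge\alpha_0$. Then
\[
  \lim_{|\beta|\to\infty}\ |\beta|^{-5/3}\,\alpha_*(\beta)=C_* .
\]
\end{enumerate}
\end{Theorem}

The sign of $f'^2-\beta^2$ would suggest the critical value $2|\beta|$; the true
one is of a higher order. Also, in~\cite{BAK} the strong regime is described by the
pointwise condition $(\alpha\eps)^2\gg-\alpha\beta\eps$. No condition of this kind
is sufficient, since a short step binds the particle however steep it is
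(Remark~\ref{Rem.step}).

The same method strengthens the Hardy inequality for repulsive shear. Put
\[
  \ell_0:=\frac{|\beta|\,d}{1+\beta^2}.
\]

\begin{Theorem}[Repulsive shearing in the mean]\label{Thm.mean}
Let $\alpha=1$, $\beta\ne0$, and consider the condition
\begin{equation}\label{mean}
  \beta\int_x^{x+\ell}\eps\ \ge\ 0\qquad\mbox{for all }x\in\Real .
\end{equation}
\begin{enumerate}
\item[\emph{(i)}]
If \eqref{mean} holds with some $\ell\in[\ell_0,d/|\beta|)$, then there is $R>0$
such that
\[
  H-E_1(\beta)\ \ge\ \frac{1-|\beta|\ell/d}{4\,(|x|+R)^2}.
\]
\item[\emph{(ii)}]
For every $\ell>d/|\beta|$ there is a compactly supported $\eps$
satisfying~\eqref{mean} for which $\inf\sigma(H)<E_1(\beta)$.
\end{enumerate}
\end{Theorem}

If $\beta\eps\ge0$, we may take $\ell=\ell_0$ and obtain the optimal constant
$1/(4(1+\beta^2))$. In \cite[Lem.~4]{BAK} this constant is reached for functions
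vanishing near a cross-section.

Finally, we return to three dimensions. Let $\omega\subset\Real^2$ be a bounded
domain, described in polar coordinates $(r,\phi)$, and let
$T:=\{(x,r,\phi):(r,\phi+f(x))\in\omega\}$ be the tube with twisting angle~$f$.
Let $\lambda_1$ be the lowest Dirichlet eigenvalue of
$-\Delta-\beta^2\partial_\phi^2$ in~$\omega$. Conjectures~1 and~2 of~\cite{BHK}
assert a Hardy inequality for $-\Delta_D^T-\lambda_1$, respectively when
$\alpha\beta\eps\ge0$, $\alpha\neq0$, and when $|\alpha|$ is large.

\begin{Theorem}[Twisted tubes]\label{Thm.twist}
For every $\beta>0$ there are a smooth bounded domain $\omega$, not rotationally
invariant, and numbers $a,\gamma>0$ such that $\inf\sigma(-\Delta_D^T)<\lambda_1$
whenever $\supp\eps\subset[0,a]$ and
$\alpha\int\eps\in-\gamma+2\pi\mathbb{Z}$.
\end{Theorem}

Taking a smooth $\eps\ge0$ and large positive $\alpha$, we see that both
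conjectures are false. Our $\omega$ is annular, and we make no claim about simply
connected cross-sections.

Our lower bounds apply one-dimensional inequalities on straight segments, in the
manner of Davies \cite[Sec.~1.5]{Davies}. Horizontal segments were used in
\cite[Sec.~6]{BAK} for the steep part of the strip. Here we slice the whole strip
in two oblique directions, which avoids Neumann bracketing and loses nothing on
the straight parts. The Airy function is known to govern symmetric broken strips
of small opening~\cite{DR}.

The paper is organised as follows. Section~\ref{Sec.pre} introduces the slicing.
Theorem~\ref{Thm.mean} is proved in Section~\ref{Sec.Hardy}.
Section~\ref{Sec.disc} gives a criterion for bound states, and removes a regularity
assumption from \cite[Thm.~2]{BAK}. Theorems~\ref{Thm.strong}
and~\ref{Thm.critical} are proved in Section~\ref{Sec.strong}, and
Theorem~\ref{Thm.twist} in Section~\ref{Sec.twist}.

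\section{Preliminaries}\label{Sec.pre}

All functions are real-valued and extended by zero. We set
\[
  Q[u]:=\int_\Omega\big(|\nabla u|^2-E_1(\beta)u^2\big),\qquad u\in H_0^1(\Omega).
\]
Lower bounds need only be checked on $C_0^\infty(\Omega)$. A reflection in $y$
changes the signs of $\alpha$ and $\beta$, so we assume $\beta>0$ unless stated
otherwise.

Given $\ell\in[\ell_0,d/\beta]$, we use the coordinates $s:=x/\ell$,
$t:=(y-\beta x)/d$ and write $u(x,y)=v(s,t)$. Then $\Omega$ becomes
\[
  \Sigma:=\{(s,t):\Phi(s)<t<\Phi(s)+1\},\qquad \Phi(s):=\alpha g(\ell s)/d .
\]
Define
\begin{equation}\label{q}
  \nu:=\frac{d}{\beta\ell}-1\in[0,\beta^{-2}],\qquad
  q[v]:=\int_\Sigma\Big(\nu(\partial_sv)^2+(\partial_sv-\partial_tv)^2-\pi^2v^2\Big).
\end{equation}

\begin{Lemma}\label{Lem.split}
We have $Q[u]\ge\beta\,q[v]$, with equality if $\ell=\ell_0$. In particular,
\begin{equation}\label{transfer}
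  q[v]\ge\frac{\nu}{4}\int_\Sigma\frac{v^2}{(|s-s_0|+R)^2}
  \quad\Longrightarrow\quad
  Q[u]\ge\frac{1-\beta\ell/d}{4}\int_\Omega\frac{u^2}{(|x-\ell s_0|+\ell R)^2}.
\end{equation}
\end{Lemma}
\begin{proof}
Since $\partial_xu=\ell^{-1}\partial_sv-\beta d^{-1}\partial_tv$ and
$\partial_yu=d^{-1}\partial_tv$, and the Jacobian is $\ell d$,
\[
  Q[u]=\beta\,q[v]+\frac{(1+\beta^2)(\ell-\ell_0)}{d}
  \int_\Sigma\big((\partial_tv)^2-\pi^2v^2\big).
\]
The last integral is non-negative, because the vertical sections of $\Sigma$ have
length one.
\end{proof}

A \emph{longitudinal chord} is a connected component of the intersection of
$\Sigma$ with a line $t=\mathrm{const}$. A \emph{transversal chord} is defined in
the same way with the lines $s+t=\mathrm{const}$. We identify chords with their
projections to the $s$-axis. Let $L(s,t)\in(0,\infty]$ be the length of the
transversal chord through $(s,t)$. The Poincar\'e inequality on each transversal
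chord gives our basic bound
\begin{equation}\label{basic}
  q[v]\ge\int_\Sigma\big(\nu(\partial_sv)^2+Vv^2\big),\qquad
  V:=\pi^2(L^{-2}-1)\ge2\pi^2(1-L).
\end{equation}
The right-hand side can be estimated separately on each longitudinal chord.

Call an open interval \emph{passable} if it carries a $1$-Lipschitz function whose
graph lies in~$\Sigma$. All chords are passable. The difference between such a
function and $\Phi$ takes values in $(0,1)$. Hence, for a compact interval $I$,
\begin{align}
  \osc_I\Phi&<1+|I| &&\mbox{if $I$ lies in a passable interval},\label{pass}\\
  \osc_I\Phi&<1 &&\mbox{if $I$ lies in a longitudinal chord},\label{long}\\
  \osc_I(s+\Phi)&<1,\quad |I|<1+\osc_I\Phi
  &&\mbox{if $I$ lies in a transversal chord}.\label{trans}
\end{align}

For upper bounds we use the following standard trial functions.

\begin{Lemma}\label{Lem.trial}
Let $\varphi$, $m$ and $D>0$ be locally Lipschitz functions of $x$. Let
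$u:=\varphi\sqrt{2/D}\,\cos\big(\pi(y-m)/D\big)$ for $|y-m|<D/2$, and $u:=0$
elsewhere. Then, for almost every~$x$,
\[
  \int u^2\,\der y=\varphi^2,\qquad
  \int(\partial_yu)^2\,\der y=\frac{\pi^2\varphi^2}{D^2},\qquad
  \int(\partial_xu)^2\,\der y=\varphi'^2+\frac{\pi^2m'^2+c_0D'^2}{D^2}\,\varphi^2,
\]
where $c_0:=\pi^2/12+1/4<\pi^2/4$.
\end{Lemma}
\begin{proof}
Put $\xi:=(y-m)/D$ and $e(\xi):=\sqrt2\cos\pi\xi$. Then
\[
  D^{1/2}\partial_xu=\varphi'e-\varphi D^{-1}\big[m'e'+D'(e/2+\xi e')\big].
\]
The functions $e$, $e'$ and $e/2+\xi e'$ are orthogonal in $L^2(-\frac12,\frac12)$,
with squared norms $1$, $\pi^2$ and~$c_0$.
\end{proof}

Let $\chi_k(t):=\sqrt{2/d}\,\sin(k\pi t/d)$ and $E_1:=\pi^2/d^2$. The case $D=d$
gives, for compactly supported $\varphi$,
\begin{equation}\label{1D}
  Q\big[\varphi(x)\chi_1(y-f(x))\big]
  =\int_\Real\big(\varphi'^2+E_1(f'^2-\beta^2)\varphi^2\big).
\end{equation}

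\section{Hardy-type inequalities}\label{Sec.Hardy}

\begin{proof}[Proof of Theorem~\ref{Thm.mean}(i)]
Here $\nu>0$, and \eqref{mean} says that $\Phi(s+1)\ge\Phi(s)$.
By~\eqref{trans}, $L\le1$. Thus, with $w_z(t):=v(z-t,t)$,
\[
  n(z):=\int_\Real\big(w_z'^2-\pi^2w_z^2\big)\,\der t\ge0,
  \qquad q[v]=\nu\int_\Sigma(\partial_sv)^2+\int_\Real n(z)\,\der z .
\]
Since $\Phi$ is not constant, there are $s_1,s_2$ with $0<\Phi(s_2)-\Phi(s_1)<1$.
The interval $M:=(\Phi(s_2),\Phi(s_1)+1)$ is shorter than one, and for $t\notin M$
the function $v(\cdot,t)$ vanishes at $s_1$ or at~$s_2$.
The ground-state energy of a square well on $M$ tends to $\pi^2/|M|^2$ as its
depth grows. Hence there are $\Lambda,\lambda>0$ such that
\begin{equation}\label{well}
  \int_\Real w'^2+\Lambda\int_{\Real\setminus M}w^2\ge(\pi^2+\lambda)\int_\Real w^2,
  \qquad w\in H^1(\Real).
\end{equation}
As $s+\Phi(s)\to\pm\infty$ for $s\to\pm\infty$, we can choose $N>|s_1|,|s_2|$ such
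that $|z-t|<N$ whenever $z\in(0,1)$ and $(z-t,t)$ or $(0,t)$ lies in $\Sigma$.
Put $A:=\int_{\{|s|<N\}}(\partial_sv)^2$. Integrating along the lines
$t=\mathrm{const}$, we get for $z\in(0,1)$
\[
  \int_{\Real\setminus M}w_z^2\le2NA,\qquad
  \int_\Real\big(w_z-v(0,\cdot)\big)^2\le2NA .
\]
By~\eqref{well}, $\lambda\int w_z^2\le n(z)+2N\Lambda A$. Let
$\rho(s):=\|v(s,\cdot)\|_{L^2}$, so that
$|\rho'(s)|\le\|\partial_sv(s,\cdot)\|_{L^2}$. Integration over $z\in(0,1)$ yields
$\rho(0)^2\le C(A+\int n)$. Also $\rho(s)^2\le2\rho(0)^2+2NA$ for $|s|\le N$.
Consequently, with some $c>0$ independent of $v$,
\[
  q[v]\ge\nu\int_{|s|>N}\rho'^2+c\max_{|s|\le N}\rho^2 .
\]
Expanding $\int_N^\infty\big(\rho'-\rho/(2(s+R))\big)^2\ge0$ gives
\[
  \int_N^\infty\rho'^2\ge\int_N^\infty\frac{\rho^2}{4(s+R)^2}-\frac{\rho(N)^2}{2(N+R)},
\]
and similarly on $(-\infty,-N)$. If $R$ is so large that
$\nu/R+\nu N/(2R^2)\le c$, the hypothesis of~\eqref{transfer} follows with $s_0=0$.
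\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.mean}(ii)]
Let $k:=2\pi/\ell$, so that $k^2<4\beta^2E_1$. Up to an additive constant, let
$g(x):=a\cos kx$ on $[\ell/2,N\ell]$, $g:=-a$ to the left and $g:=a$ to the right of
this interval, where $a>0$ and $N\in\mathbb{N}$. Then $g(x+\ell)\ge g(x)$ for
all~$x$. For $\varphi(x):=\exp(2\beta E_1ak^{-1}\sin kx)$, an integration by parts
shows that each full period contributes
\[
  \int\big(E_1g'^2-4\beta^2E_1^2g^2\big)\varphi^2
  =\tfrac12\,a^2\ell E_1\,(k^2-4\beta^2E_1)+O(a^3)
\]
to~\eqref{1D}. Fix $a$ so small that this is negative. Cutting $\varphi$ off in the
first and the last full period costs an amount independent of $N$, so \eqref{1D} is
negative for large~$N$.
\end{proof}

\begin{Remark}
For $\ell=d/\beta$, condition~\eqref{mean} still gives $L\le1$ and hence
$H\ge E_1(\beta)$, but there need not be a Hardy inequality. With
$X:=\pi\beta x/d$ and $Y:=\pi y/d$, the bounded function
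$u:=\sin Y\cos X-2\cos Y\sin X$ solves $-\Delta u=E_1(\beta)u$. Its nodal domains
are sheared strips with $f(x+d/\beta)=f(x)+d$ and non-constant $f'$. There
$Q[\varphi u]=\int\varphi'^2u^2$ tends to zero along cut-off functions $\varphi(x)$
increasing to one.
\end{Remark}

\section{Existence of discrete spectrum}\label{Sec.disc}

The following criterion involves only the total variation of $g$, and not the size
of~$\eps$.

\begin{Proposition}\label{Prop.bind}
Let $\beta\ne0$. Suppose that a compact interval $I$ and $h>0$ satisfy
$\alpha\beta\eps\le0$ on $I^h$ and
\[
  |\alpha|\osc_{I^h}g\le\frac{|\beta|\ell_0}{8},\qquad
  |\alpha|\osc_{I}g\ge\frac{d^2}{|\beta|h}.
\]
Then $\inf\sigma(H)<E_1(\beta)$.
\end{Proposition}
\begin{proof}
Let $\beta>0$, so that $F:=\alpha g$ is non-increasing on $I^h$. Since
$\beta\ell_0<d$, the hypotheses force $h\ge\ell_0$. Put $p:=\ell_0/4$ and, for
$x\in I^{h-p}$,
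\[
  F_1(x):=\frac1p\int_{x-p}^xF,\qquad F_2(x):=\frac1p\int_x^{x+p}F,\qquad
  j(x):=F(x-p)-F(x+p).
\]
Then $F_2\le F\le F_1$ and $0\le j\le\beta p/2<d$. The strip
$\beta x+F_1<y<\beta x+F_2+d$ lies in~$\Omega$. Its width $D$ and its centre $m$
satisfy
\[
  d-j\le D\le d,\qquad |D'|\le j/p,\qquad m'=\beta-j/(2p).
\]
Lemma~\ref{Lem.trial} gives $Q[u]=\int(\varphi'^2+W\varphi^2)$. Using
$D^2\ge d^2(1-2j/d)$ and $2(1+\beta^2)/d=\beta/(2p)$, we find
\[
  \frac{D^2W}{\pi^2}
  \le1+\Big(\beta-\frac{j}{2p}\Big)^2+\frac{j^2}{4p^2}
  -(1+\beta^2)\Big(1-\frac{2j}{d}\Big)
  =-\frac{\beta j}{2p}+\frac{j^2}{2p^2}\le-\frac{\beta j}{4p}.
\]
Let $\varphi=1$ on $I^p$, $\varphi=0$ outside $I^{h-p}$, and let $\varphi$ be linear
in between. By monotonicity, $\int_{I^p}j\ge2p\osc_IF$. Therefore
\[
  Q[u]\le\frac{2}{h-2p}-\frac{\pi^2\beta}{2d^2}\osc_IF
  \le\frac4h-\frac{\pi^2}{2h}<0 .\qedhere
\]
\end{proof}

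\begin{Remark}\label{Rem.step}
Let $\beta>0$ and $\alpha\eps=-M\,1_{[0,a/M]}$ with $a:=\beta\ell_0/8$. Taking $h$
large, we obtain a discrete eigenvalue for every $M>0$.
\end{Remark}

In the borderline case of \cite[Thm.~2]{BAK} it is assumed that
$f''\in L^1_{\mathrm{loc}}$, and the authors ask whether this is needed. It is not.
The argument is that of Goldstone and Jaffe~\cite{GJ}, with the second transverse
mode as the perturbation.

\begin{Proposition}
Let $\beta\in\Real$, $f'^2-\beta^2\in L^1(\Real)$ and $\int(f'^2-\beta^2)=0$.
If $f'$ is not constant, then $\inf\sigma(H)<E_1(\beta)$.
\end{Proposition}
\begin{proof}
Suppose that $Q\ge0$. Let $u_n:=\varphi(x/n)\chi_1(y-f(x))$ with
$\varphi\in C_0^\infty(\Real)$ equal to one near zero. By~\eqref{1D}, $Q[u_n]\to0$.
The Schwarz inequality gives $Q(u_n,u)\to0$ for $u:=\zeta(x)\chi_2(y-f(x))$ and any
$\zeta\in C_0^\infty(\Real)$. Since $\int\chi_1\chi_2=\int\chi_1'\chi_2'=0$, for
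large $n$ we have
\[
  Q(u_n,u)=-\int_\Real f'\zeta'\,\int_0^d\chi_1'\chi_2 ,
\]
and the last factor is non-zero. Hence $f'$ is constant, a contradiction.
\end{proof}

\section{Strong shearing}\label{Sec.strong}

\subsection{Abrupt profiles}

\begin{Lemma}\label{Lem.escape}
Let $h>0$ and let $[-R,R]$ meet $\supp\eps$. There is $\eta>0$ such that every
compact interval $I$ with $\osc_Ig>0$ and $\osc_{I^h}g\le\eta$ contains a compact
interval $I_0$, disjoint from $[-R,R]$, with $\osc_{I_0}g=\osc_Ig$.
\end{Lemma}
\begin{proof}
The function $x\mapsto\osc_{[x-h,x+h]}g$ is continuous and positive on the compact
set $S_R:=[-R,R]\cap\supp\eps$. Let $\eta$ be smaller than its minimum there. Then
$I\cap S_R=\varnothing$. The convex hull $I_0$ of $I\cap\supp\eps$ has both
endpoints outside $[-R,R]$ and does not contain $S_R$, so it is disjoint from
$[-R,R]$. Finally, $g$ is constant on each component of $I\setminus I_0$.
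\end{proof}

\begin{Proposition}\label{Prop.tails}
If $G_\pm$ are finite and satisfy~\eqref{tails}, then $\eps$ is abrupt. The converse
holds if $\eps$ vanishes at infinity.
\end{Proposition}
\begin{proof}
Given $h>0$ and $\theta\in(0,1)$, choose $R$ so large that $[-R,R]$ meets
$\supp\eps$ and $G_\pm(x)\le\frac\theta2G_\pm(x-h)$ for $x\ge R$.
By Lemma~\ref{Lem.escape} and symmetry, it is enough to check~\eqref{abrupt} for
$I=[a,b]$ with $a>R$. From $G_+(a-h)\le\osc_{I^h}g+G_+(a)$ we get
$G_+(a-h)\le2\osc_{I^h}g$. Thus $\osc_Ig\le G_+(a)\le\theta\osc_{I^h}g$.

Conversely, fix $h>0$ and $\theta<1/3$. Let $m_k$ be the oscillation of $g$ on
$[x+kh,x+(k+1)h]$. For large $x$, all $m_k$ with $k\ge0$ are at most $\eta/3$, so
\eqref{abrupt} gives $m_k\le\theta(m_{k-1}+m_k+m_{k+1})$ for $k\ge1$. By induction,
$\sup_{j\ge k}m_j\le(3\theta)^k\sup_{j\ge0}m_j$. Summing over $k$, we see that
$G_+$ is finite and $G_+(x+h)\le3\theta(1-3\theta)^{-1}G_+(x)$.
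The same applies to $G_-$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{Thm.strong}(i)]
If $\beta=0$, then $Q[u]\ge\int(\partial_xu)^2$. For large $|\alpha|$, every
horizontal line leaves $\Omega$ at some point with $|x-x_0|\le b$, and
\eqref{Hardy} follows from the classical Hardy inequality.

Let $\beta>0$ and $\ell:=\ell_0$. Put $s_0:=x_0/\ell$ and $b':=b/(2\ell)$.
For $(s,t)\in\Sigma$, let $r(s,t)$ be the distance from $s$ to the boundary of the
longitudinal chord through $(s,t)$. For large $|\alpha|$, the oscillation of $\Phi$
on $[s_0-b',s_0+b']$ exceeds one, so by~\eqref{long}
\begin{equation}\label{r}
  r\le|s-s_0|+b'.
\end{equation}
We claim that
\begin{equation}\label{key}
  \limsup_{|\alpha|\to\infty}\ \sup_\Sigma\ (L-1)(1+r)^3\le0 .
\end{equation}
Fix $\delta\in(0,1/5)$ and apply~\eqref{abrupt} with $h=\ell\delta$ and
$\theta=\delta$. For all large $|\alpha|$ and all compact intervals $I$,
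\begin{equation}\label{contract}
  \osc_{I^\delta}\Phi\le3\quad\Longrightarrow\quad
  \osc_I\Phi\le\delta\,\osc_{I^\delta}\Phi .
\end{equation}
Suppose that a transversal chord contains an interval $I^\delta$ with
$|I|=1+3\delta$. Then $\osc_{I^\delta}\Phi<3$ by~\eqref{pass}, so
$\osc_I\Phi\le3\delta$, contradicting~\eqref{trans}. Hence $L\le1+5\delta<2$
everywhere.

Now let $r(s,t)>3$, $I:=[s-2,s+2]$ and $k:=\lceil r-3\rceil$. The longitudinal chord
through $(s,t)$ contains $I^{k\delta}$. By~\eqref{long} and $k$ applications
of~\eqref{contract}, $\osc_I\Phi\le\delta^k\le\delta e^{4-r}$. The transversal chord
through $(s,t)$ lies in $I$, so \eqref{trans} gives $L-1\le\delta e^{4-r}$.
Altogether $L-1\le5\delta e^{4-r}$ on $\Sigma$. As $\delta$ is arbitrary,
\eqref{key} follows.

On each longitudinal chord, the classical Hardy inequality reads
$\int(\partial_sv)^2\ge\int v^2/(4r^2)$. Moreover, there is $c=c(b')>0$ such that
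\[
  \frac1{4r^2}-\frac1{4(r+b')^2}\ge\frac{c}{(1+r)^3}\qquad\mbox{for all }r>0 .
\]
Thus \eqref{basic}, \eqref{key} and \eqref{r} give, for large $|\alpha|$,
\[
  q[v]\ge\frac\nu4\int_\Sigma\frac{v^2}{(r+b')^2}
  \ge\frac\nu4\int_\Sigma\frac{v^2}{(|s-s_0|+2b')^2}.
\]
Since $1-\beta\ell_0/d=1/(1+\beta^2)$, inequality~\eqref{Hardy} follows
from~\eqref{transfer}.

It remains to prove optimality. Let $\eps$ have compact support and
$\varphi\in C_0^\infty((0,\infty))$. Put $\tau:=y-f(x)$ and
$u_n:=\varphi\big(n^{-1}(x+\beta\tau/(1+\beta^2))\big)\chi_1(\tau)$.
For large $n$ this function is supported where $f'=\beta$, and
\[
  n\,Q[u_n]=\frac1{1+\beta^2}\int_0^\infty\varphi'^2,\qquad
  n\int_\Omega\frac{u_n^2}{(|x-x_0|+b)^2}\ \longrightarrow\
  \int_0^\infty\frac{\varphi^2}{x^2}.
\]
The constant $1/4$ in the classical inequality is optimal, hence so is ours.
\end{proof}

\begin{Remark}\label{Rem.sign}
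Let $g(x)=e^{-|x|}\sin(x^2)$. For fixed $h$, $\osc_{[x-h,x+h]}g$ lies between two
positive multiples of $e^{-|x|}$, so $\eps=g'$ is not abrupt. Nevertheless
\eqref{key}, and with it~\eqref{Hardy}, holds.
Indeed, fix $\delta<1/2$. For large $|\alpha|$, every compact interval $I$ of length
$\delta$ contains a zero of $\Phi$ or has $\osc_I\Phi\ge1+\delta$.
By~\eqref{pass} and~\eqref{trans}, $L\le1+2\delta$.
Also, no longitudinal chord contains $[-1,1]$. If $r>4$, the chord through $(s,t)$
therefore contains an interval $[s'-1,s'+1]$ with $|s'|=|s|-r+2$.
Then \eqref{long} gives $|\alpha|e^{-\ell|s|}\le Ce^{-\ell r}$, and \eqref{trans}
gives $L-1\le C'e^{-\ell r}$, with constants independent of $\alpha$ and $\delta$.
The two bounds on $L$ imply~\eqref{key}.
\end{Remark}

\subsection{Instability}

\begin{proof}[Proof of Theorem~\ref{Thm.strong}(ii)]
There are $h,\theta>0$ and compact intervals $I_n$ with
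\begin{equation}\label{bad}
  0<\osc_{I_n^h}g\to0,\qquad \osc_{I_n}g\ge\theta\osc_{I_n^h}g .
\end{equation}
By Lemma~\ref{Lem.escape}, we may shrink the intervals so that $\eps$ has a constant
sign on $I_n^h$ for large $n$; this preserves~\eqref{bad}. Choose $\alpha_n$ with
$\alpha_n\beta\eps\le0$ on $I_n^h$ and $|\alpha_n|\osc_{I_n^h}g=|\beta|\ell_0/8$.
Then $|\alpha_n|\to\infty$, and Proposition~\ref{Prop.bind} applies as soon as
\begin{equation}\label{width}
  d\le\frac{\theta h\,|\beta|^3}{8(1+\beta^2)} .\qedhere
\end{equation}
\end{proof}

\begin{Remark}\label{Rem.examples}
If \eqref{bad} holds with one $\theta$ for every $h$, then by~\eqref{width}
stability fails for all $\beta\ne0$ and \emph{all} widths. This happens for
$\eps=e^{-|x|^p}$ with $0<p<1$ and for $\eps=(1+|x|)^{-p}$ with $p>0$: take
$I_n=[n,n+4h]$ and $\theta=1/2$. It also happens, with $\theta=1$, for a sum of
non-negative bumps whose integrals tend to zero and whose mutual distances tend to
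infinity. Such a profile can be chosen smooth and below any prescribed positive
continuous function.
\end{Remark}

\subsection{Upper bound on the critical coupling}

\begin{proof}[Proof of Theorem~\ref{Thm.critical}(i)]
Take $\ell:=d/B$, so that the number $\nu$ of~\eqref{q} is that of the theorem. Put
\[
  \kappa:=(2\pi^2/\nu)^{1/3},\qquad
  \delta:=h/\ell\le\nu^{1/3}/C_*=\mu/\kappa,\qquad S:=\supp\Phi' .
\]
Every point of $S$ lies in a compact interval $I$ of length $\delta$ with
$\osc_I\Phi\ge1+\delta$. By~\eqref{pass},
\begin{equation}\label{gap}
  (p_-,p_+)\mbox{ passable}\quad\Longrightarrow\quad
  S\cap(p_-+\delta,p_+-\delta)=\varnothing .
\end{equation}
By~\eqref{basic}, it suffices to show that $-\nu\partial_s^2+V\ge0$, with Dirichlet
conditions, on each longitudinal chord $K=(k_-,k_+)$. Let $t$ be the height of $K$.

\emph{Short chords.} From~\eqref{gap} and~\eqref{trans} we get $L\le1+2\delta$, so
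$V\ge-4\pi^2\delta$. If $|K|\le2\delta$, then
$-\nu\partial_s^2\ge\nu\pi^2/(4\delta^2)\ge4\pi^2\delta$, because $C_*^3>16$.

\emph{The potential on long chords.} Let $|K|>2\delta$, and let $(a,b)$ be the
component of $\Real\setminus S$ containing $(k_-+\delta,k_+-\delta)$. On it $\Phi$
equals a constant $c$, and $\tau:=t-c\in(0,1)$. Define $U(\xi):=\xi-\delta$ for
$\xi>0$ and $U(\xi):=0$ for $\xi\le0$. We claim that, for $s\in K$ and $z:=s+\tau$,
\begin{equation}\label{V}
  V(s,t)\ge2\pi^2\big[U(z-b)+U(a+1-z)\big],
\end{equation}
where a term with infinite $a$ or $b$ is zero.

Let $(j_-,j_+)$ be the transversal chord through $(s,t)$. The interval $(k_-,j_+)$
is passable: follow $K$ up to $s$, and then the transversal chord. If $b$ is finite,
then $b\in S$ and $b\ge k_+-\delta>k_-+\delta$, so \eqref{gap} gives the first of the
bounds
\begin{equation}\label{ends}
  j_+\le b+\delta,\qquad j_-\ge a-\delta .
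\end{equation}
The second is symmetric. Note also that the transversal line through $(s,t)$ lies in
$\Sigma$ over a point $s'\in[a,b]$ exactly when $z-1<s'<z$, and that $z-1<s<z$.

Suppose first that $a\le z\le b+1$. If $z\le b$, then $j_+\le z$; otherwise we
use~\eqref{ends}. In both cases $j_+\le z-U(z-b)$. In the same way,
$j_-\ge z-1+U(a+1-z)$. Hence $1-L\ge U(z-b)+U(a+1-z)$, which gives~\eqref{V}.

If $z>b+1$, then $s>b$ and the line lies outside $\Sigma$ over $b$. Thus
$L\le\delta\le1/C_*$ and $V\ge\pi^2(C_*^2-1)>2\pi^2$. On the other hand,
$U(a+1-z)=0$, and $U(z-b)<1$ because $s<k_+\le b+\delta$. So \eqref{V} holds again.
The case $z<a$ is symmetric.

\emph{A positive supersolution.} Let $P(\xi):=\Ai(\kappa\max\{\xi,0\}-\mu)$. This
function is positive and non-increasing, and $P'$ is locally Lipschitz because
$\Ai'(-\mu)=0$. By the Airy equation and $\delta\le\mu/\kappa$,
\[
  P''=\kappa^3(\xi-\mu/\kappa)\,1_{\{\xi>0\}}P\le\kappa^3UP .
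\]
Put $\Psi(s):=P(z-b)\,P(a+1-z)$. The two factors are monotone in opposite
directions, so the cross term in $\Psi''$ is non-positive. Since
$\nu\kappa^3=2\pi^2$, the bound~\eqref{V} gives $-\nu\Psi''+V\Psi\ge0$ on~$K$.
Consequently, for $w\in C_0^\infty(K)$,
\[
  \int_K\big(\nu w'^2+Vw^2\big)\ge\nu\int_K\Psi^2\big((w/\Psi)'\big)^2\ge0 .
\]

Finally, under~\eqref{special} take $h:=\min\{1,\nu^{1/3}d/(C_*B)\}$ and intervals
$I\subset[0,1]$. Then $\osc_Ig\ge c_1h$, and \eqref{explicit} says that
$c_1|\alpha|h\ge d+Bh$.
\end{proof}

\subsection{Sharpness of the bound}

\begin{proof}[Proof of Theorem~\ref{Thm.critical}(ii)]
By~\eqref{explicit}, $\limsup\beta^{-5/3}\alpha_*(\beta)\le C_*$. Fix $C\in(0,C_*)$
and let $\alpha:=-C\beta^{5/3}$. We show that $Q$ takes negative values for all
large~$\beta$.

Take $\ell:=\ell_0$, so that $Q=\beta q$ and $\nu=\beta^{-2}$, and let
$\kappa:=(2\pi^2/\nu)^{1/3}$. We have $\Phi=0$ for $s\le0$ and $\Phi=-\gamma s$ on
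$[0,1/\ell]$, where $\gamma:=|\alpha|\ell/d$. As $\beta\to\infty$,
\[
  \ell\to0,\qquad\gamma\to\infty,\qquad\kappa/\gamma\to\mu C_*/C>\mu .
\]
In the variables $z:=s+t$ and $t$, the form becomes
$q[v]=\int\big(\nu(\partial_zv)^2+(\partial_tv)^2-\pi^2v^2\big)$.
For large $\beta$, the domain contains the set
\begin{equation}\label{inside}
  \{z\le0,\ 0<t<1\}\ \cup\ \{0<z<1,\ 1-(1+\gamma^{-1})(1-z)<t<1\}.
\end{equation}
This is clear for the points with $s\le0$. For the others,
$0<s<(1-z)/\gamma$, so $t-\Phi(s)=z+(\gamma-1)s\in(0,1)$.

Fix $\mu'\in(\mu,\mu C_*/C)$. The function $A(\xi):=\Ai(\max\{\xi,0\}-\mu)$ is
constant for $\xi\le0$, and
\[
  \int_0^\infty\big(A'^2-(\mu'-\xi)A^2\big)=(\mu-\mu')\int_0^\infty A^2<0 .
\]
Let $\Lambda(\xi):=\min\{n\xi,\mu'-\xi\}$ for $\xi>0$ and $\Lambda(\xi):=0$ for
$\xi\le0$. Cutting $A$ off slowly and taking $n$ large, we obtain a compactly
supported Lipschitz function $\psi$ with $\int(\psi'^2-\Lambda\psi^2)<0$.
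Both $\psi$ and $\Lambda$ are independent of $\beta$.

Put $D(z):=1+\kappa^{-1}\Lambda(\kappa z)$ and $\varphi(z):=\psi(\kappa z)$.
For large $\beta$, the strip $1-D<t<1$ lies in~\eqref{inside} over $\supp\varphi$,
and $|D'|\le n$. The corresponding function of Lemma~\ref{Lem.trial} satisfies
\[
  q[v]=\int\Big(\nu\varphi'^2+\big[\pi^2(D^{-2}-1)+O(\nu)\big]\varphi^2\Big)\der z
  =\frac{2\pi^2}{\kappa^2}\Big(\int\big(\psi'^2-\Lambda\psi^2\big)\,\der\xi
  +O(\kappa^{-1})\Big),
\]
which is negative for large $\beta$.
\end{proof}

\section{Twisted tubes}\label{Sec.twist}

A strong shear cuts the strip. A strong twist need not cut a tube, and a fast
rotation by almost a full turn can act as a slow-down.

\begin{proof}[Proof of Theorem~\ref{Thm.twist}]
Let $e$ be the lowest eigenvalue of $-(1+\beta^2)\partial_\phi^2-2\pi^2\cos\phi$ on
the circle $\mathbb{S}^1$, and let $\chi$ be its positive normalised eigenfunction.
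It is smooth, even and non-constant. For a bounded function $W$ on
$\Real\times\mathbb{S}^1$, put
\[
  p_W[\psi]:=\int_{\Real\times\mathbb{S}^1}\big(|\nabla\psi|^2-(2\pi^2W+e)\psi^2\big).
\]
For $\gamma>0$, let $f_0(x):=\beta x-\gamma1_{\{x>0\}}$. Let $f_1$ be the continuous
function that equals $f_0$ outside $[0,1]$ and is linear on $[0,1]$. Set
$W_0:=\cos(\phi+f_0(x))$ and $\psi:=\zeta(x)\chi(\phi+f_1(x))$, where
$\zeta\in C_0^\infty(\Real)$ equals one on $[0,1]$. Since $\chi$ is even,
$\int W_0\,\chi^2(\phi+f_1)\,\der\phi=\cos(f_0-f_1)\int\chi^2\cos\phi\,\der\phi$.
Therefore
\[
  p_{W_0}[\psi]=\int_\Real\zeta'^2-2\beta\gamma\int_{\mathbb{S}^1}\chi'^2+O(\gamma^2),
\]
with a remainder independent of $\zeta$. Fix first $\gamma$ and then $\zeta$ so that
this is negative. Then fix $a>0$ so small that $p_W[\psi]<0$ for the Lipschitz
function
\[
  W:=-1+(1+W_0)\min\big\{1,\ \dist(x,[0,a])/a\big\}.
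\]
For all $\alpha$ and $\eps$ as in the theorem, $f\equiv f_0\pmod{2\pi}$ outside
$[0,a]$. Hence $W\le\cos(\phi+f(x))$ everywhere.

Now let $\omega:=\{1<r<1+\delta+\delta^3\cos\phi\}$ with a small $\delta>0$. All the
tubes in question contain the set $\{1<r<1+D\}$, where $D:=\delta+\delta^3W$.
For $u=r^{-1/2}v$ we have
\[
  \int|\nabla u|^2\,r\,\der r
  =\int\Big((\partial_xv)^2+(\partial_rv)^2+\frac{(\partial_\phi v)^2}{r^2}
  -\frac{v^2}{4r^2}\Big)\der r .
\]
Take $v:=\psi\sqrt{2/D}\,\sin(\pi(r-1)/D)$ and put
$\lambda:=\pi^2\delta^{-2}-\frac14+e$. Since
$\pi^2D^{-2}=\pi^2\delta^{-2}-2\pi^2W+O(\delta^2)$ and $|\nabla D|/D=O(\delta^2)$,
Lemma~\ref{Lem.trial}, applied in $x$ and in $\phi$, gives
\begin{equation}\label{up}
  \int_T\big(|\nabla u|^2-\lambda u^2\big)\le p_W[\psi]+O(\delta),
  \qquad \int_Tu^2=\int\psi^2 .
\end{equation}

On the other hand, let $u\in C_0^\infty(\omega)$ and
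$\rho(\phi)^2:=\int u^2\,r\,\der r$. The same substitution, the Poincar\'e inequality
in $r$, and the bounds $r^{-2}\ge1-4\delta$ and
$(1+\delta^2\cos\phi)^{-2}\ge1-2\delta^2\cos\phi$ give
\[
  \int_\omega\big(|\nabla u|^2+\beta^2(\partial_\phi u)^2\big)
  \ge\int_{\mathbb{S}^1}\Big((1-4\delta)(1+\beta^2)\rho'^2
  +\big(\pi^2\delta^{-2}-2\pi^2\cos\phi-\tfrac14\big)\rho^2\Big).
\]
Hence $\lambda_1\ge\lambda-O(\delta)$. As $p_W[\psi]$ is negative and independent of
$\delta$, the claim follows from~\eqref{up} for small~$\delta$.
\end{proof}

\end{document}
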